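\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\tp}[1]{{}^{t}\!#1}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Zp}[1]{\widehat{\mathbb{Z}}_{#1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{\bf Exact modular flavor groups and three-generation modes in magnetized $T^{2g}$ torus and orbifold models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite group through which the modular symmetry acts on the zero modes of magnetized $T^{2g}$.
For every $g$ and every positive symmetric flux matrix $N$ with even entries, we find the exact kernel of this action and its minimal level.
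The order of the flavor group is obtained in closed form for all such fluxes on $T^4$ and $T^6$, and for any $g$ when the eigenvalues of $N$ are distinct.
We then classify triplets.
For any $g$, any positive symmetric flux and any number of moduli, an irreducible triplet of the $S$ and $T$ transformations has one of six flavor groups, up to overall phases: $A_4$, $S_4$, $A_5$, $PSL(2,7)$, $\Delta(96)$ or $\Delta(384)$.
Finally, we list all three-generation sectors of non-factorizable $T^4$ and $T^6$ divided by the stabilizer of the moduli, for even flux and vanishing Scherk-Schwarz phases.
They include infinite families on $T^6/(Z_2\times Z_2)$ with three moduli.
\end{abstract}

\section{Introduction}

The Standard Model does not explain why quarks and leptons come in three generations with the observed masses and mixings.
In the modular approach to this problem, a finite non-Abelian group acting on the generations descends from the modular group of a compact space~\cite{TFH,Feruglio}.
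The approach has been extended to several moduli and the Siegel modular group~\cite{DFL,Carducci}.
In a bottom-up model the finite group is an input, whereas a compactification should predict it.

Magnetized tori are well suited to this question because their zero modes are known explicitly~\cite{CIM,AKP}.
The case of one modulus is well understood~\cite{Ohki,Revisit,Almumin}.
In particular, Ref.~\cite{KKU} found three-generation modes whose flavor groups are central extensions of
\begin{align}
A_4,\quad S_4,\quad A_5,\quad PSL(2,7),\quad \Delta(96),\quad \Delta(384). \label{six}
\end{align}
These are the groups that Ref.~\cite{TFH} obtained from the triplets of $PSL(2,\ZZ/n)$.

The closest earlier work is that of Kikuchi, Kobayashi, Nasu, Takada and Uchida~\cite{KKNTU}.
They sorted the flux matrices with $g\le3$ into classes and gave generators of the unbroken modular symmetry in each class.
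From relations among these generators they concluded that the zero modes represent a finite metaplectic group $\widetilde N_{g,h}$, with a level $h$ given in terms of $\det N$.
This representation is in general far from faithful.
The group which actually acts was identified in several small examples and left open in the larger ones, and no three-generation example on a non-factorizable $T^6$ was given.
Later work has treated constraints between the moduli of $T^2\times T^2$~\cite{Subgroups}, the weights of excited states on $T^{2g}$~\cite{Weights}, and the mixing of Scherk-Schwarz (SS) sectors on $T^2$~\cite{More}.
To our knowledge, neither the flavor group of a general flux nor the possible triplet groups with several moduli have been determined.

We address both problems.
Theorem~\ref{thm:group} gives the kernel, the minimal level and the structure of the flavor group for every $g$.
Theorem~\ref{thm:triplet}, our main result, shows that the list (\ref{six}) remains complete for every $g$, however many moduli are present.
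Theorem~\ref{thm:orb} lists the three-generation orbifolds of non-factorizable $T^4$ and $T^6$ in the setting of section 4.2 of Ref.~\cite{KKNTU}.

Several of our tools are classical.
The action of the modular group on the Heisenberg group of theta functions goes back to Weil, Igusa and Mumford~\cite{Weil,Igusa,Mumford}, and our kernel is a version of Igusa's group $\Gamma_g(n,2n)$ with $n$ replaced by the matrix $N$.
For $N=2I_g$ the flavor group was studied by Runge~\cite{Runge}.
Weil representations of Hilbert modular groups over the integers of a number field were studied by Boylan~\cite{Boylan}, and the representations of $SL(2,\ZZ/n)$ by Nobs and Wolfart~\cite{NW}.
The rings produced by a flux need not be maximal orders, or even commutative.
The new step behind Theorem~\ref{thm:triplet} is to show that a triplet is always controlled by a commutative subring.

Sections~\ref{sec:mod} and \ref{sec:mag} collect what we need on the modular group and on the zero modes.
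Section~\ref{sec:main} contains the results and examples, and section~\ref{sec:concl} the conclusion.
Appendices~\ref{ap:kernel} and \ref{ap:local} prove Theorem~\ref{thm:group}, Appendix~\ref{ap:triplet} proves Theorem~\ref{thm:triplet}, and Appendix~\ref{ap:orb} completes the proof of Theorem~\ref{thm:orb}.

\section{Modular symmetry on $T^{2g}$ and the theta constant}
\label{sec:mod}

We follow the conventions of Ref.~\cite{KKNTU}.
The complex coordinate of $T^{2g}$ is $z=x+\Omega y$, where $\Omega$ lies in the Siegel upper half space $\mathfrak H_g$.
An element of $Sp(2g,\ZZ)$ acts as
\begin{align}
\gamma=\begin{pmatrix}A&B\\C&D\end{pmatrix}:\quad
(z,\Omega)\to\left(\tp{(C\Omega+D)}^{-1}z,\ (A\Omega+B)(C\Omega+D)^{-1}\right).
\end{align}
On the real column vector $w=(y,x)$ this is $w\to\tp{\gamma}^{-1}w$.
For symmetric $B$ and invertible $X$ we write
\begin{align}
S=\begin{pmatrix}0&I\\-I&0\end{pmatrix},\quad
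T_B=\begin{pmatrix}I&B\\0&I\end{pmatrix},\quad
L_B=\begin{pmatrix}I&0\\B&I\end{pmatrix},\quad
A_X=\begin{pmatrix}X&0\\0&\tp{X}^{-1}\end{pmatrix}.
\end{align}
They satisfy $L_B=ST_{-B}S^{-1}$ and $S=T_IL_{-I}T_I$.
The metaplectic double cover consists of pairs $\widetilde\gamma=(\gamma,\phi)$, where $\phi(\Omega)$ is a holomorphic square root of $\det(C\Omega+D)$.
The product is $(\gamma_1,\phi_1)(\gamma_2,\phi_2)=(\gamma_1\gamma_2,\phi_1(\gamma_2\Omega)\phi_2(\Omega))$.

We need three facts about $\vartheta(\Omega)=\sum_{l\in\ZZ^g}e^{\pi i\,\tp{l}\Omega l}$~\cite{Igusa,Mumford}.
It is invariant under $T_B$ when $B$ has even diagonal.
It satisfies $\vartheta(-\Omega^{-1})^2=\det(-i\Omega)\vartheta(\Omega)^2$.
For $\gamma\equiv I$ mod 2 it obeys Igusa's formula,
\begin{align}
\vartheta(\gamma\Omega)^2=(-1)^{\tr(D-I)/2}\det(C\Omega+D)\,\vartheta(\Omega)^2 . \label{igusa}
\end{align}

Below, $Z_n$ is a cyclic group, $\FF_q$ is a finite field, and $\Zp{p}$ is the ring of $p$-adic integers.
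A subscript $p$ on a ring or a lattice means its tensor product with $\Zp{p}$.

\section{Zero modes on magnetized $T^{2g}$}
\label{sec:mag}

Throughout, the flux matrix $N$ is a positive definite symmetric integer matrix.
The F-flat condition is then $N\Omega=\Omega N$.
In real coordinates the gauge potential is
\begin{align}
\mathcal A=\pi\,\omega(w,dw),\qquad \omega(w,w')=\tp{x}Ny'-\tp{y}Nx' .
\end{align}
The magnetic translations
\begin{align}
(W(u)\psi)(w)=e^{-\pi i\omega(u,w)}\psi(w+u),\qquad
W(u)W(u')=e^{\pi i\omega(u,u')}W(u+u'), \label{heis}
\end{align}
commute with the covariant derivative.
A zero mode is a solution of $D_{\bar z}\psi=0$ with $W(\lambda)\psi=\chi(\lambda)\psi$ for $\lambda\in\ZZ^{2g}$.
The values of $\chi$ on the basis vectors are the SS phases.

We call $N$ \emph{even} if all its entries are even.
For even $N$ and vanishing SS phases we have $\chi=1$.
A basis of zero modes is then~\cite{CIM,AKP}
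\begin{align}
\psi^J(w,\Omega)=e^{\pi i\,\tp{x}Ny}\sum_{l\in\ZZ^g+N^{-1}J}
e^{\pi i\,\tp{(l+y)}N\Omega(l+y)+2\pi i\,\tp{l}Nx},\qquad J\in\ZZ^g/N\ZZ^g , \label{psi}
\end{align}
where a modular invariant prefactor has been dropped.
These functions are orthogonal on the unit cell, with squared norm $\det(2N\,{\rm Im}\,\Omega)^{-1/2}$.
For $a\in\ZZ^g$, Eq.~(\ref{psi}) gives
\begin{align}
W(0,N^{-1}a)\psi^J=e^{2\pi i\,\tp{a}N^{-1}J}\psi^J,\qquad W(N^{-1}a,0)\psi^J=\psi^{J+a}. \label{clock}
\end{align}
These clock and shift matrices act irreducibly.

Other backgrounds can be embedded in this one, as noted for $T^2$ in Ref.~\cite{KKU}.
Let $N$ be arbitrary.
Invariance of the boundary condition under $S^2=-I$ requires $\chi=\pm1$, so the SS phases are $0$ or $1/2$.
Then $\chi(2\lambda)=1$, and the map
\begin{align}
\psi(w)\to\psi(2w) \label{double}
\end{align}
embeds the sum of all these SS sectors in the zero modes of the even flux $4N$ with vanishing SS phases.
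It commutes with the modular transformations.

\section{Modular flavor symmetry in magnetized $T^{2g}$ and orbifold compactifications}
\label{sec:main}

\subsection{Modular symmetry preserved by the flux}

Define the ring $\cO$ and its symmetric part $\cS$ by
\begin{align}
\cO=\{X\in M_g(\ZZ)\mid XN=NX\},\qquad \cS=\{B\in\cO\mid \tp{B}=B\}.
\end{align}
The form $\omega$ has the matrix $-S\diag(N,N)$.
A symplectic matrix therefore preserves the flux if and only if it commutes with $\diag(N,N)$.
For every $g$, the unbroken group is
\begin{align}
\Gamma(\cO)=\{\gamma\in Sp(2g,\ZZ)\mid A,B,C,D\in\cO\}.
\end{align}

Let the eigenvalues of $N$ have multiplicities $m_i$.
Diagonalizing $N$ shows that the allowed moduli form $\prod_i\mathfrak H_{m_i}$ and that $\Gamma(\cO)\subset\prod_iSp(2m_i,\mathbb R)$.
The stabilizer $H$ is the subgroup which fixes every allowed $\Omega$.
It consists of the $A_X$ for which $X$ is integral and equals $\pm1$ on each eigenspace of $N$.
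Such an $X$ is orthogonal, so it is a symmetric signed permutation matrix.

The following three classes exhaust $g\le3$.
\begin{description}
\item[Class A] The eigenvalues of $N$ are distinct, and $g$ is arbitrary.
Every element of $\cO$ is a rational polynomial in $N$.
Hence $\cO=\cS$ is commutative and $\Gamma(\cO)=SL(2,\cO)$.
If the characteristic polynomial of $N$ is irreducible, this is the Hilbert modular group of an order in a totally real field.
\item[Class B] $N=nI_g$, and $g$ is arbitrary. Then $\Gamma(\cO)=Sp(2g,\ZZ)$.
\item[Class C] $g=3$ and the eigenvalues are $n,n,n'$ with $n\ne n'$.
A repeated root of a monic integer cubic is an integer, and $N-nI$ has rank one.
Thus $N=nI+m\,v\,\tp{v}$ with $m\in\ZZ$ and a primitive vector $v\in\ZZ^3$.
We set $t=\tp{v}v$, so that $n'=n+mt$.
\end{description}

We also need smaller groups.
Let $\cR\subset\cO$ be a subring which contains $I$ and is closed under transposition, and put
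\begin{align}
E(\cR)=\langle\, S,\ T_B\mid B=\tp{B}\in\cR\,\rangle .
\end{align}
The group $E(\cO)$ is generated by $S$ and all allowed $T$ transformations, as in Ref.~\cite{KKNTU}.
A proper subring describes constrained moduli.
For example, $\cR=\ZZ$ corresponds to $\Omega=\tau I$.
In a model with several flux matrices, one takes for $\cR$ the integer matrices commuting with all of them.

\subsection{Modular flavor group of the wave functions}

In this subsection $N$ is even and the SS phases vanish.
For all $\gamma\in\Gamma(\cO)$ the zero modes transform with weight $1/2$,
\begin{align}
\psi^J(\gamma(z,\Omega))=\phi(\Omega)\sum_K\rho(\widetilde\gamma)_{JK}\,\psi^K(z,\Omega), \label{law}
\end{align}
where $\rho$ is a unitary representation of the double cover (Appendix~\ref{ap:kernel}).
In particular~\cite{KKNTU},
\begin{align}
\rho(\widetilde S)_{JK}\propto e^{2\pi i\,\tp{J}N^{-1}K},\qquad
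\rho(\widetilde T_B)_{JK}=e^{\pi i\,\tp{J}N^{-1}BJ}\delta_{JK}. \label{ST}
\end{align}
The modular flavor group $G_N$ is the image of $\rho$.
The group acting on a single orbifold sector is a quotient of $G_N$, and the four-dimensional fields carry the conjugate representation.

The kernel is described by congruences modulo the matrix $N$.
We define
\begin{align}
\Gamma(\cO,N)&=\{\gamma\in\Gamma(\cO)\mid A-I,\,B,\,C,\,D-I\in N\cO\},\\
\Gamma(\cO,N,2N)&=\{\gamma\in\Gamma(\cO,N)\mid N^{-1}B\text{ and }N^{-1}C\text{ have even diagonal}\},
\end{align}
and $Q_N=\Gamma(\cO)/\Gamma(\cO,N)$.
We also define three integers.
\begin{itemize}
\item $r$ is the dimension of the subspace of $\FF_2^g$ formed by the diagonals of the matrices in $\cS$.
\item $\epsilon=2$ if $\tr(NX)\in4\ZZ$ for all $X\in\cO$, and $\epsilon=4$ otherwise.
\item $h$ is the least positive integer such that $hN^{-1}B$ is integral with even diagonal for all $B\in\cS$.
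\end{itemize}

\begin{theorem}\label{thm:group}
Let $g$ be arbitrary, let $N$ be even, and let the SS phases vanish.
\begin{enumerate}
\item[(a)] $\rho(\widetilde\gamma)$ is a scalar $\kappa$ if and only if $\gamma\in\Gamma(\cO,N,2N)$. In that case
\begin{align}
\kappa=\frac{\vartheta(N\gamma\Omega)}{\phi(\Omega)\,\vartheta(N\Omega)},\qquad \kappa^2=(-1)^{\tr(D-I)/2}. \label{kappa}
\end{align}
The kernel of $\rho$ thus consists of exactly one lift of each $\gamma\in\Gamma(\cO,N,2N)$ with $\tr(D-I)\in4\ZZ$.
\item[(b)] $G_N$ has a normal series with factors $Z_\epsilon$, $(Z_2)^{2r}$ and $Q_N$, where $Z_\epsilon$ is the group of scalars. Hence
\begin{align}
|G_N|=\epsilon\,4^r\,|Q_N| . \label{order}
\end{align}
\item[(c)] All $\gamma\equiv I$ mod $n$ in $\Gamma(\cO)$ act as scalars if and only if $h$ divides $n$. They then act as $\pm1$.
\item[(d)] In the classes A, B and C, the double cover of $E(\cO)$ maps onto $G_N$.
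In class A, $Q_N=SL(2,\cO/N\cO)$ and
\begin{align}
|Q_N|=(\det N)^3\prod_{\mathfrak p\ni N}\left(1-|\cO/\mathfrak p|^{-2}\right), \label{QA}
\end{align}
where $\mathfrak p$ runs over maximal ideals of $\cO$.
In class B, $Q_N=Sp(2g,\ZZ/n)$.
In class C, with $p$ running over primes,
\begin{align}
|Q_N|=n^{10}n'^3\prod_{p|n}(1-p^{-2})\prod_{p|n'}(1-p^{-2})\prod_{p|n,\ p\nmid t}(1-p^{-4}). \label{QC}
\end{align}
\end{enumerate}
\end{theorem}

Let us apply this to the fluxes $2I_g$ and to three further fluxes of Ref.~\cite{KKNTU},
\begin{align}
N_1=\begin{pmatrix}2&-2\\-2&4\end{pmatrix},\quad
N_2=\begin{pmatrix}4&2&2\\2&4&0\\2&0&4\end{pmatrix},\quad
N_3=\begin{pmatrix}4&2&2\\2&4&2\\2&2&4\end{pmatrix}.
\end{align}
The results are in Table~\ref{tab:groups}.
\begin{itemize}
\item For $N_1$, the ring $\cO$ is generated by $\xi=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, with $\xi^2=\xi+1$.
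The unbroken group is the Hilbert modular group of $\mathbb Q(\sqrt5)$.
We have $\cO/N\cO=\FF_4$ and $\tr N=6$.
\item For $N_2=4I+2\xi$, we have $\cO=\ZZ[\xi]$ with $\xi^3=2\xi$.
The ring $\cO/N\cO$ is local of order 32.
The traces of $N$, $N\xi$ and $N\xi^2$ are $12$, $8$ and $16$.
\item $N_3$ is in class C with $v=(1,1,1)$, $n=2$ and $n'=8$.
The ring $\cO$ contains all permutation matrices.
The transpositions give $r=3$, and a cyclic permutation $X$ has $\tr(NX)=6$.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{c|cccc|r|r}
$N$ & class & $h$ & $\epsilon$ & $r$ & $|Q_N|$ & $|G_N|$\\ \hline
$2I_1$ & B & 4 & 4 & 1 & 6 & 96\\
$2I_2$ & B & 4 & 4 & 2 & 720 & 46\,080\\
$2I_3$ & B & 4 & 4 & 3 & 1\,451\,520 & 371\,589\,120\\
$N_1$ & A & 4 & 4 & 2 & 60 & 3\,840\\
$N_2$ & A & 16 & 2 & 2 & 24\,576 & 786\,432\\
$N_3$ & C & 16 & 4 & 3 & 276\,480 & 70\,778\,880
\end{tabular}
\caption{Modular flavor groups from Eq.~(\ref{order}).}
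\label{tab:groups}
\end{table}

The orders for $2I_1$ and $N_1$ agree with the groups found in Ref.~\cite{KKNTU}.
The factor $A_5$ observed there for $N_1$ is $SL(2,\FF_4)$.
The other four fluxes were left open in that paper, although the groups for $2I_2$ and $2I_3$ are known from Ref.~\cite{Runge}.
For $N_2$, the metaplectic group of level $h=16$ has order $2\,|SL(2,\cO/16\cO)|=3\cdot2^{35}$.
The group which actually acts is smaller by a factor $2^{17}$.

\subsection{Flavor groups of triplets}

For a multiplet of zero modes, let $\overline G$ be the group of its modular transformation matrices modulo scalar matrices.
The groups $G_N$ grow without bound, but the groups $\overline G$ of small multiplets do not.

\begin{theorem}\label{thm:triplet}
Let $g$, $N$ and $\cR$ be arbitrary, and let the SS phases be $0$ or $1/2$.
Let $V$ be an irreducible multiplet of zero modes under $E(\cR)$.
\begin{enumerate}
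\item[(a)] If $\dim V=3$, then $\overline G$ is one of the six groups (\ref{six}).
\item[(b)] If $\dim V=2$, then $\overline G$ is $S_3$, $A_4$, $S_4$ or $A_5$.
\end{enumerate}
In the classes A, B and C, and so for every flux with $g\le3$, the same holds for the full unbroken group $\Gamma(\cO)$.
\end{theorem}

Here $N$ need not be even, and $V$ may mix different SS sectors as in Ref.~\cite{More}.
The list in (a) cannot be shortened, because all six groups occur in the models of Ref.~\cite{KKU}.
Part (b) covers three generations which split into a doublet and a singlet.

The theorem excludes most finite subgroups of $SU(3)$ as modular flavor groups of a triplet.
Among them are $T_7$, $\Sigma(36\times3)$, $\Sigma(72\times3)$, $\Sigma(216\times3)$ and $\Sigma(360\times3)$.
Also excluded are $\Delta(3n^2)$ for $n\ge3$ and $\Delta(6n^2)$ for $n\ne2,4,8$.
This statement concerns modular transformations only.
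The magnetic translations (\ref{clock}) can generate $\Delta(27)$.

\subsection{Three-generation orbifolds of $T^4$ and $T^6$}

The orbifold $T^{2g}/H$ keeps all allowed moduli and the whole group $\Gamma(\cO)$.
If $H$ contains $A_X$ with $X\ne\pm I$ diagonal, then $N$ and every allowed $\Omega$ are block diagonal, and the model is a product of smaller ones.
Otherwise we call it \emph{non-factorizable}.
Let $P=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
We denote by $\eta_t=\pm1$ the parity of a mode under the twist $z\to-z$, and by $\eta_p=\pm1$ its parity under the permutation $z^1\leftrightarrow z^2$.

\begin{theorem}\label{thm:orb}
Let $g=2$ or $3$, let $N$ be even and non-factorizable, and let the SS phases vanish.
Up to signed permutations of the coordinates, the sectors of $T^{2g}/H$ with exactly three zero modes are those of Table~\ref{tab:three}.
In all of them $H=Z_2\times Z_2$ and the triplet is irreducible.
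The flux is
\begin{align}
g=2:&\quad N=\begin{pmatrix}M+1&M-1\\M-1&M+1\end{pmatrix}, \label{fam2}\\
g=3:&\quad N=2\begin{pmatrix}b+1&b&c\\b&b+1&c\\c&c&d\end{pmatrix},\quad (2b+1)d-2c^2=\frac M2, \label{fam3}
\end{align}
where $b\ge0$, $c\ne0$ and $(b,|c|,d)\ne(1,1,2)$.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|ccc}
 & \multicolumn{3}{c|}{$T^4$, two moduli} & \multicolumn{3}{c}{$T^6$, three moduli}\\ \hline
$M$ & 3 & 5 & 7 & 4 & 4 & 8\\
$(\eta_t,\eta_p)$ & $(-,+)$ & $(+,-)$ & $(-,-)$ & $(-,+)$ & $(+,-)$ & $(-,-)$\\
$\overline G$ & $\Delta(96)$ & $A_5$ & $PSL(2,7)$ & $\Delta(96)$ & $\Delta(96)$ & $\Delta(384)$
\end{tabular}
\caption{All three-generation sectors in Theorem~\ref{thm:orb}.}
\label{tab:three}
\end{table}

We count the modes here and identify the groups in Appendix~\ref{ap:orb}.
By Eq.~(\ref{psi}), $A_X\in H$ acts as $\psi^J\to\psi^{XJ}$.
Its trace is the number of fixed $J$.
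An endomorphism of a finite abelian group has kernel and cokernel of equal order, so this number is
\begin{align}
F(X)=\left|\ZZ^g/\left(N\ZZ^g+(X-I)\ZZ^g\right)\right|,\qquad F(-I)=2^g .
\end{align}
If $H=\{\pm I\}$, the sectors contain $(\det N\pm2^g)/2$ modes, which is an even number.
Otherwise $H/\{\pm I\}$ embeds in the permutation group $S_g$ and has order two.
We may then take $H=\{\pm I,\pm A_X\}$, with $X=P$ for $g=2$ and $X=\diag(P,1)$ for $g=3$.
The number of modes in a sector is
\begin{align}
\nu=\tfrac14\left[\det N+\eta_t2^g+\eta_pF(X)+\eta_t\eta_pF(-X)\right].
\end{align}

For $g=2$ we have $N=2(aI+bP)$ with $b\ne0$, and we can arrange $b>0$.
Put $k=a+b$ and $l=a-b$, so that $k\ge l+2$.
Then $\det N=4kl$, $F(X)=2k$ and $F(-X)=2l$, which gives
\begin{align}
\nu=kl+\eta_t+\tfrac12\eta_p(k+\eta_tl).
\end{align}
This exceeds 3 when $l\ge2$.
For $l=1$ it equals $(2+\eta_p)(k+\eta_t)/2$.
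Setting $\nu=3$ and $M=k$ gives the first three columns.

For $g=3$ we have
\begin{align}
N=2\begin{pmatrix}a&b&c\\b&a&c\\c&c&d\end{pmatrix},\qquad k=(a+b)d-2c^2,\quad l=a-b .
\end{align}
Now $\det N=8kl$, $F(X)=4k$ and $F(-X)=4l$, which gives
\begin{align}
\nu=2kl+2\eta_t+\eta_p(k+\eta_tl).
\end{align}
Since $k\equiv ld$ mod 2, an odd $\nu$ requires $l$ odd and $k,d$ even.
Then $\nu>3$ when $l\ge3$.
For $l=1$ we have $\nu=(2+\eta_p)(k+\eta_t)$, and setting $\nu=3$ and $M=2k$ gives the last three columns.

It remains to check when $H$ has the assumed form.
Positivity means $b\ge0$.
For $c=0$ the flux is diagonal and factorizable.
For $c\ne0$, the only diagonal matrices commuting with $N$ are scalars.
The eigenvalues of $N/2$ are then 1 and the two distinct roots of $s^2-(2b+1+d)s+k$, and $A_X\in H$ unless one of these roots is 1.
That happens only for $(b,|c|,d)=(1,1,2)$.
This proves the list.

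The model with $M=3$ is, after $z^2\to-z^2$, the one found in Ref.~\cite{KKNTU}.
The other five columns do not appear there.
The $T^6$ families are infinite, since $b=0$ and $d=M/2+2c^2$ solve Eq.~(\ref{fam3}) for every $c$.
A simple member with $M=4$ is
\begin{align}
N=\begin{pmatrix}2&0&2\\0&2&2\\2&2&8\end{pmatrix},
\end{align}
whose eigenvalues are $2$ and $5\pm\sqrt{17}$.

\section{Conclusion}
\label{sec:concl}

The modular symmetry of magnetized $T^{2g}$ is controlled by the ring $\cO$ of integer matrices commuting with the flux.
For even flux we have determined the kernel of its action on the zero modes, the minimal level and the structure of the flavor group.
We have shown that additional dimensions and moduli give no triplet group beyond the six known for one modulus.
For even flux and vanishing SS phases we have also found all three-generation sectors of non-factorizable $T^4/H$ and $T^6/H$.

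The results have the following limits.
We assumed a positive symmetric flux.
For $g\ge4$ outside the classes A and B, Theorem~\ref{thm:triplet} is proved for the groups generated by $S$ and $T$ transformations, and we have no closed formula for $|Q_N|$.
Modular subgroups which do not contain $S$, such as those of Ref.~\cite{Subgroups}, are not covered.
We have not imposed D-flatness or constructed Higgs sectors.
The Yukawa couplings of the three-moduli models (\ref{fam3}) are a natural next problem.

\appendix

\section{The kernel of $\rho$}
\label{ap:kernel}

We prove Eq.~(\ref{law}) and parts (a)--(c) of Theorem~\ref{thm:group}.

\paragraph{The transformation law.}
For $\gamma\in\Gamma(\cO)$ put $(U_\gamma\psi)(w)=\psi(\tp{\gamma}^{-1}w)$.
This substitution preserves $\omega$ and the lattice, and it is holomorphic in $z$.
It therefore maps the zero modes at $\gamma\Omega$ isometrically onto those at $\Omega$.
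Its matrix $\mathcal M(\Omega)$ in the bases (\ref{psi}) is holomorphic, because $\psi^J$ is holomorphic in $\Omega$ at fixed $w$.
The norms of the $\psi^J$ give $\mathcal M\mathcal M^\dagger=|\det(C\Omega+D)|\,I$.
Thus $\mathcal M/\phi$ is holomorphic and unitary on a connected space, and it is constant by the maximum principle.
This is Eq.~(\ref{law}).

\paragraph{Part (a).}
We have $U_\gamma W(u)=W(\tp{\gamma}u)U_\gamma$.
The matrices (\ref{clock}) are irreducible and independent of $\Omega$.
By Schur's lemma, $\rho(\widetilde\gamma)$ is a scalar if and only if $W(\tp{\gamma}u)=W(u)$ on the zero modes for all
\begin{align}
u=(N^{-1}e_i,0)\quad\text{and}\quad u=(0,N^{-1}e_i).
\end{align}
By Eq.~(\ref{clock}), the two operators are proportional exactly when $\lambda=\tp{\gamma}u-u$ is integral.
For all these $u$, this says $\gamma\in\Gamma(\cO,N)$.
Then Eq.~(\ref{heis}) gives $W(u+\lambda)=e^{-\pi i\omega(u,\lambda)}W(u)$.
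For the two types of $u$ we find $\omega(u,\lambda)=-(N^{-1}B)_{ii}$ and $\omega(u,\lambda)=(N^{-1}C)_{ii}$.
This proves the criterion.

Setting $J=0$ and $z=0$ in Eq.~(\ref{law}) gives the first formula in Eq.~(\ref{kappa}).
Note that $\vartheta(N\Omega)$ does not vanish identically, since it is positive at $\Omega=iI$.
Next, $N\gamma\Omega=\gamma'(N\Omega)$ with
\begin{align}
\gamma'=\begin{pmatrix}A&NB\\N^{-1}C&D\end{pmatrix}\in Sp(2g,\ZZ),
\end{align}
and the automorphy factor of $\gamma'$ at $N\Omega$ is again $\det(C\Omega+D)$.
Since $N$ is even, $A\equiv D\equiv I$ mod 2 and $NB\equiv0$ mod 4.
The matrix $C'=N^{-1}C\,\tp{D}$ is symmetric and congruent to $N^{-1}C$ mod 2, so it has even diagonal.
Hence $\vartheta^2$ is invariant with weight one under $L_{C'}=ST_{-C'}S^{-1}$.
The element $L_{-C'}\gamma'$ is congruent to $I$ mod 2, and its lower right block is congruent to $D$ mod 4.
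Equation~(\ref{igusa}) now gives $\kappa^2$.

\paragraph{Part (b).}
Send $\gamma\in\Gamma(\cO,N)$ to the diagonals of $N^{-1}B$ and $N^{-1}C$ mod 2.
This is a homomorphism, because $A\equiv D\equiv I$ mod 2, and its kernel is $\Gamma(\cO,N,2N)$.
The two matrices are congruent mod 2 to $N^{-1}B\,\tp{A}$ and $N^{-1}C\,\tp{D}$, which lie in $\cS$.
Conversely, $T_{NB}$ and $L_{NB}$ with $B\in\cS$ produce every diagonal in $\cS$.
The image is therefore $(Z_2)^{2r}$.

The scalars in $G_N$ contain $\rho(I,-1)=-1$, and they lie in $Z_4$ by Eq.~(\ref{kappa}).
If $\epsilon=2$, then $D-I\in N\cO$ forces $\kappa^2=1$.
If $\epsilon=4$, choose $X\in\cO$ with $\tr(NX)\equiv2$ mod 4.

We use the strong approximation theorem~\cite{PR}.
It states that the integer points of a simply connected semisimple group over $\mathbb Q$ with no compact real factor are dense in the product of its groups of $\Zp{p}$-points.
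It applies to the centralizer of $\diag(N,N)$, which is $\prod_iSp(2m_i)$ over $\mathbb R$.
Take the element $\diag(\tp{D_0}^{-1},D_0)$ with $D_0=I+NX$ at $p=2$, and the identity at odd $p$.
An element of $\Gamma(\cO)$ which agrees with these modulo $4\det N$ lies in $\Gamma(\cO,N,2N)$ and has $\kappa^2=-1$.
So the scalars form $Z_\epsilon$.

\paragraph{Part (c).}
Taking $B=N/2$ in the definition of $h$ shows that $4$ divides $h$.
Let $\gamma\equiv I$ mod $h$.
Then $\gamma\in\Gamma(\cO,N)$, because $hN^{-1}\in\cO$.
Also $N^{-1}B\equiv hN^{-1}(B\,\tp{A}/h)$ mod 2 with $B\,\tp{A}/h\in\cS$, so its diagonal is even.
The same holds for $N^{-1}C$.
Thus $\gamma$ acts as a scalar, and $\kappa^2=1$.
Conversely, if $T_{nB}$ acts as a scalar for all $B\in\cS$, part (a) shows that $h$ divides $n$.

\section{The unbroken group modulo $N$}
\label{ap:local}

We prove Theorem~\ref{thm:group}(d).
For any $\cR$, let $E(\cR_p)$ be the group generated by $T_B$ and $L_B$ with symmetric $B\in\cR_p$.
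We may multiply $B$ by an integer which is 1 modulo one prime power in $n$ and 0 modulo the others.
This shows that
\begin{align}
E(\cR)\bmod n=\prod_{p^j\|n}\left(E(\cR_p)\bmod p^j\right). \label{crt}
\end{align}
It is therefore enough to show that $E(\cO_p)=\Gamma(\cO_p)$ for each $p$, and to count this group modulo $N$.
The first claim of (d) then follows from (c).

We use the standard fact that a symplectic group over a commutative local ring is generated by its upper and lower block unipotent matrices.
This settles class B.
It also settles class A, where $\cO_p$ is a product of commutative local rings.
Equation~(\ref{QA}) follows from $|\cO/N\cO|=\det N$ and from $|SL(2,R)|=|R|^3(1-q^{-2})$, valid for a finite local ring $R$ with residue field $\FF_q$.

In class C with $p\nmid t$, the lattice $\Zp{p}^3$ is the orthogonal sum of $\Zp{p}v$ and $v^\perp$.
Then $\Gamma(\cO_p)\simeq SL(2,\Zp{p})\times Sp(4,\Zp{p})$, and the same fact applies.
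Modulo $N$ the two factors are reduced modulo $n'$ and $n$.
Their orders give the factor of Eq.~(\ref{QC}) belonging to $p$.

Now let $p\,|\,t$, and let a bar denote reduction mod $p$.
Every $X\in\cO_p$ satisfies $Xv=\tp{X}v=\lambda v$ for some $\lambda$.
It preserves the flag $\langle\bar v\rangle\subset\bar v^\perp\subset\FF_p^3$, and acts on the three quotients by scalars $(\bar\lambda,\bar\mu,\bar\lambda)$.
The ring homomorphism $X\to(\bar\lambda,\bar\mu)$ is invariant under transposition.
Its kernel $\cI$ is nilpotent mod $p$, so $I+\cI$ consists of units.

Choose $f\perp v$ with $\bar f\notin\langle\bar v\rangle$.
Then $\tp{f}f$ is a unit, because the form on $\bar v^\perp/\langle\bar v\rangle$ is nondegenerate.
The matrices $e=f\,\tp{f}/(\tp{f}f)$ and $e'=I-e$ are symmetric idempotents of $\cO_p$, with images $(0,1)$ and $(1,0)$.
The subgroups $SL(2,\Zp{p}e)$ and $SL(2,\Zp{p}e')$ show that $E(\cO_p)$ maps onto $SL(2,\FF_p)^2$.
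The kernel of $\Gamma(\cO_p)\to SL(2,\FF_p)^2$ consists of the elements
\begin{align}
L_CA_XT_B,\qquad B,C\in\cS_p\cap\cI,\quad X\in I+\cI, \label{cell}
\end{align}
and this factorization is unique.

We must show that $A_X\in E(\cO_p)$.
Factorizing $T_BL_C$ in the same way gives $A_{I+BC}\in E(\cO_p)$ whenever $B,C\in\cS_p$ and $I+BC$ is invertible.
Gauss elimination gives
\begin{align}
X=(I+y)Y(I+x),\qquad x\in e\cO_pe',\quad y\in e'\cO_pe,\quad Y\in e\cO_pe+e'\cO_pe'.
\end{align}
The matrix $Y$ is symmetric.
Indeed $e$ has rank one, and on the image of $e'$ the matrix $Y$ is a polynomial in $v\,\tp{v}$, which has distinct eigenvalues there.
All three factors have the form $I+BC$, because $x=e(x+\tp{x})$, $y=e'(y+\tp{y})$ and $Y=I+I(Y-I)$.
Hence $E(\cO_p)=\Gamma(\cO_p)$.

If $p\nmid n$, then $N$ is a unit and the quotient modulo $N$ is trivial.
If $p\,|\,n$, then $N\in\cI$, and Eq.~(\ref{cell}) gives the order
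\begin{align}
|SL(2,\FF_p)|^2\,\left|\frac{\cS_p\cap\cI}{N\cS_p}\right|^2\left|\frac{\cI}{N\cO_p}\right|
=(1-p^{-2})^2\,|\cS_p/N\cS_p|^2\,|\cO_p/N\cO_p| .
\end{align}
Multiplication by $N$ has determinant $n^3n'$ on $\cS$ and $n^4n'$ on $\cO$.
This completes Eq.~(\ref{QC}).

\section{Classification of triplets and doublets}
\label{ap:triplet}

We prove Theorem~\ref{thm:triplet}.
Replacing $N$ by $4N$ does not change $\cO$.
By Eq.~(\ref{double}) we may thus assume that $N$ is even and that the SS phases vanish.
The last sentence of the theorem then follows from Theorem~\ref{thm:group}(d).
Let $\dim V=3$ until the final subsection.

\subsection{Reduction to one prime}

By Theorem~\ref{thm:group}(c), the lifts of $\gamma\equiv I$ mod $h$ act as $\pm1$.
Since $\dim V$ is odd,
\begin{align}
\sigma=\rho|_V\big/\det(\rho|_V)
\end{align}
is an ordinary representation of $E(\cR)$ mod $h$.
It is irreducible and has the same group $\overline G$.
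An irreducible representation of the direct product (\ref{crt}) is a tensor product.
Since 3 is prime, all factors but one are one-dimensional.
We may therefore regard $\sigma$ as a representation of $E(\cR_p)$ for a single $p$, trivial on the elements congruent to $I$ modulo some power of $p$.

\subsection{Reduction to a commutative ring}

We construct a commutative subring $R\subset\cR_p$ and a homomorphism $SL(2,R)\to E(\cR_p)$ whose image maps onto $\overline G$.
Any such $\Zp{p}$-algebra $R$ is a finite product of local rings, so $SL(2,R)$ is generated by elementary matrices.

Let $\Sigma$ be the set of symmetric elements of $\cR_p$.
Let $U\subset\overline G$ be the image of $\{T_B\mid B\in\Sigma\}$.
The matrices $\sigma(T_B)$ can be diagonalized simultaneously.
Hence $U$ is a finite $p$-subgroup of $U(1)^2$, and $U/U^p$ is a vector space over $\FF_p$ of dimension at most two.
Let
\begin{align}
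\pi:\Sigma\to U/U^p
\end{align}
be the additive map induced by $B\to T_B$.
A set of $T_B$ generates $U$ as soon as the vectors $\pi(B)$ span $U/U^p$.
There are two cases.

\paragraph{Case 1: $\pi(u)\ne0$ for some invertible $u\in\Sigma$.}
Choose $B\in\Sigma$ such that $\pi(u)$ and $\pi(B)$ span, and put $R=\Zp{p}[Bu^{-1}]$.
For $b\in R$, both $bu$ and $u^{-1}b$ are symmetric.
Hence the homomorphism
\begin{align}
\begin{pmatrix}a&b\\c&d\end{pmatrix}\to\begin{pmatrix}a&bu\\u^{-1}c&u^{-1}du\end{pmatrix}
\end{align}
maps $SL(2,R)$ into $E(\cR_p)$.
Its image contains $T_u$ and $T_B$, which generate $U$.
It also contains $\left(\begin{smallmatrix}0&u\\-u^{-1}&0\end{smallmatrix}\right)$, which conjugates $T_Y$ to $L_{-u^{-1}Yu^{-1}}$ for every $Y\in\Sigma$.
So its image in $\overline G$ contains the images of all $T_Y$ and $L_Y$, and equals $\overline G$.

\paragraph{Case 2: $\pi$ vanishes on all invertible elements of $\Sigma$.}
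Since $\overline G$ is non-trivial, there is $B_0\in\Sigma$ with $\pi(B_0)\ne0$.
The ring $\Zp{p}[B_0]\subset\Sigma$ is a product of local rings.
Let $e$ be the idempotent which equals 1 exactly on the factors where $B_0$ is not a unit.
Then $B_0-e$ is invertible, so $\pi(e)=\pi(B_0)\ne0$.

Choose $B\in\Sigma$ such that $\pi(e)$ and $\pi(B)$ span.
Put $e'=I-e$ and $x=eBe'$.
Since $x^2=0$, the symmetric matrix
\begin{align}
(I+x)\,\tp{(I+x)}=I+x+\tp{x}+x\,\tp{x}
\end{align}
is invertible.
Thus $\pi$ vanishes on it and on $I$, and $\pi(x+\tp{x})=-\pi(x\,\tp{x})$.
It follows that
\begin{align}
\pi(B)=\pi(B'),\qquad B'=eBe+e'Be'-eBe'Be .
\end{align}
The matrix $B'$ commutes with $e$, so $R=\Zp{p}[e,B']$ is commutative and contained in $\Sigma$.
The subgroup $SL(2,R)\subset E(\cR_p)$ contains $T_e$, $T_{B'}$ and $S$.
It therefore maps onto $\overline G$.

\medskip
In both cases we obtain an irreducible triplet of $SL(2,R/p^jR)$ with the same group $\overline G$.
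Using the tensor product argument once more, we may assume that $R$ is a finite local ring.

\subsection{Triplets of $SL(2,R)$ for a finite local ring}

Let $\mm$ be the maximal ideal of $R$, and let $R/\mm=\FF_q$ have characteristic $p$.
Let $K_j$ be the group of matrices congruent to $I$ mod $\mm^j$.
Then $K_1$ is a $p$-group with quotient $SL(2,\FF_q)$.
For $j\ge1$, $K_j/K_{j+1}\simeq sl_2(\FF_q)\otimes\mm^j/\mm^{j+1}$, and $SL(2,\FF_q)$ acts on it by conjugation.
We use the known dimensions of the irreducible representations of $SL(2,\FF_q)$~\cite{Dornhoff}.
They are among $1$, $q$, $q\pm1$ and, for odd $q$, $(q\pm1)/2$.

\paragraph{Odd $p$.}
Suppose that $\sigma(K_1)\ne1$, and take the largest $j$ with $\sigma(K_j)\ne1$.
The restriction of $\sigma$ to $K_j$ is a sum of three characters of $K_j/K_{j+1}$, which $SL(2,\FF_q)$ permutes.
This group is generated by elements of odd order, so it permutes them through a subgroup of $Z_3$.
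Its quaternion subgroup $\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$ therefore fixes each character.
But $\mathbf i,\mathbf j,\mathbf k$ span $sl_2(\FF_q)$, and each is conjugated to its negative by another.
A fixed character then has order at most two, and is trivial because $p$ is odd.
This is a contradiction.

So $\sigma$ is a triplet of $SL(2,\FF_q)$, which requires $q=3,5,7$.
The groups $\overline G$ are $A_4$, $A_5$ and $PSL(2,7)$.

\paragraph{$p=2$.}
By Clifford's theorem, the irreducible constituents of $\sigma|_{K_1}$ are conjugate and have equal multiplicities.
Their dimension is a power of 2 which divides 3.
Thus $K_1$ acts either by one character or by three distinct characters.

In the first case the character has order $2^a$.
Choose $s$ with $3s\equiv1$ mod $2^a$.
Then $\sigma\otimes(\det\sigma)^{-s}$ is trivial on $K_1$, and it is a triplet of $SL(2,\FF_q)$.
Since $SL(2,\FF_2)=S_3$ has no triplet, $q=4$ and $\overline G=A_5$.

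In the second case $SL(2,\FF_q)$ permutes three lines transitively.
It is perfect for $q\ge4$, so $q=2$.
Then $\sigma$ is induced from a character $\theta$ of the index three subgroup $\Gamma_0$ of matrices with lower left entry in $\mm$.

The group $\Gamma_0$ is generated by $T_b$ with $b\in R$ and $L_c$ with $c\in\mm$.
Indeed, each of its elements is $L_c\diag(a,a^{-1})T_b$ with $a\in1+\mm$, and factorizing $T_1L_{a-1}$ in this way produces $\diag(a,a^{-1})$.
The element $\diag(3,3^{-1})\in\Gamma_0$ conjugates $T_b$ to $T_b^9$, and $L_c^9$ to $L_c$.
Hence
\begin{align}
\theta^8=1 .
\end{align}
So $\sigma$ consists of monomial matrices whose nonzero entries are eighth roots of unity.

Let $\Delta$ be the diagonal subgroup of $\overline G$.
It is non-trivial, and $\overline G/\Delta=S_3$.
It is a subgroup of $Z_8^3/Z_8\simeq\ZZ[\zeta]/8$, where the cube root of unity $\zeta$ acts as the cyclic permutation, and it is invariant under $\zeta$.
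Since 2 is prime in $\ZZ[\zeta]$, we get $\Delta=Z_n^3/Z_n$ with $n=2$, $4$ or $8$.

An element of order three in $\overline G$ fixes no non-trivial element of $\Delta$.
By the Frattini argument, the normalizer of a Sylow 3-subgroup is then a complement to $\Delta$.
Thus $\overline G=(Z_n\times Z_n)\rtimes S_3=\Delta(6n^2)$, which is $S_4$, $\Delta(96)$ or $\Delta(384)$.
This proves part (a).

\subsection{Doublets}

Now $\overline G$ is a finite non-cyclic subgroup of $PU(2)=SO(3)$.
The images of the $T$ transformations lie in $U(1)$, so they are generated by a single $T_B$.
Thus $\overline G$ is generated by the conjugate elements $T_B$ and $L_{-B}$, and its abelianization is cyclic.
This leaves $A_4$, $S_4$, $A_5$ and the dihedral groups $D_n$ with $n$ odd.

In the dihedral case $T_B$ has order two in $\overline G$.
Only the factor $p=2$ in Eq.~(\ref{crt}) then contributes, and $\overline G$ is a quotient of $SL(2,\Zp{2}[B])$.
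Since $D_n$ has no non-trivial normal 2-subgroup, it is a quotient of a product of groups $SL(2,\FF_{2^j})$.
It is solvable, so only the factors $S_3$ contribute.
Hence $n=3$, which proves part (b).

\section{Flavor groups of the three-generation orbifolds}
\label{ap:orb}

The fluxes (\ref{fam2}) and (\ref{fam3}) are in class A.
By Theorem~\ref{thm:group}(d), it is enough to study the matrices (\ref{ST}).

We first show that there is an orthogonal decomposition of $\cO$-modules
\begin{align}
\ZZ^g/N\ZZ^g=\Lambda/2\Lambda\ \oplus\ Z_M . \label{split}
\end{align}
Here $\Lambda$ is a summand of $\Zp{2}^g$ of rank two on which $N/2$ is invertible, and $X$ acts trivially on $Z_M$.
\begin{itemize}
\item For $g=2$, Eq.~(\ref{split}) is the decomposition into the 2-part and the odd part, with $\Lambda=\Zp{2}^2$.
Since $N\equiv I-P$ mod $M$, the matrix $X=P$ is trivial on $Z_M$.
\item For $g=3$, $\det N=4M$ is a power of 2, and the characteristic polynomial of $N/2$ is $s(s-1)^2$ mod 2.
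Hensel's lemma splits $\Zp{2}^3$ orthogonally into $\Lambda$ and a line, and the line contributes $Z_M$.
The $X$-odd vector $(1,-1,0)$ has eigenvalue 1 under $N/2$ and lies in $\Lambda$.
So $X$ is trivial on the line.
\end{itemize}
The matrices (\ref{ST}) are therefore tensor products.
The permutation acts only on the first factor, and the twist only on the second.

On $\Lambda$, the matrix $X$ is not a scalar mod 2.
Hence $\cO_2$ acts on $\Lambda$ as $\Zp{2}[X]$, and $\Lambda$ has a basis $f,Xf$ in which $X=P$.
The Gram matrix of $(N/2)^{-1}$ in this basis is a unit $u\in\Zp{2}[P]$.
For $u=1$, the first factor is the model with $N=2I_2$ and $\cR=\ZZ[P]$.

A general $u$ relabels $T_B$ as $T_{uB}$.
It also multiplies $\rho(\widetilde S)$ by the permutation $J\to uJ$, which normalizes the group of $T$ matrices.
The flavor group is generated by the $T$ matrices and their conjugates by $\rho(\widetilde S)$, so it does not depend on $u$.
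The first factor thus consists of a singlet with $\eta_p=-1$ and an irreducible triplet with $\eta_p=+1$.
This triplet has the group $\Delta(96)\times Z_4$ (Appendix C of Ref.~\cite{KKNTU}), so $\overline G=\Delta(96)$.

The same argument removes the unit from the quadratic form on $Z_M$.
\begin{itemize}
\item For $M=4$ and $8$, the second factor has the flavor group of $T^2$ with flux $M$.
The even triplet for $M=4$ has $\overline G=\Delta(96)$, and the odd triplet for $M=8$ has $\overline G=\Delta(384)$ (section 4.1 of Ref.~\cite{KKU}).
The odd part for $M=4$ is a singlet.
\item For $M=3,5,7$, the second factor is the Weil representation of $SL(2,\FF_M)$.
Its even and odd parts are irreducible, of dimensions $(M+1)/2$ and $(M-1)/2$~\cite{NW}.
This gives an odd singlet for $M=3$, an even triplet of $A_5$ for $M=5$, and an odd triplet of $PSL(2,7)$ for $M=7$.
\end{itemize}
Each sector in Table~\ref{tab:three} is a triplet of one factor times a singlet of the other.
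It is therefore irreducible, and $\overline G$ is the group of that triplet.
This completes the proof of Theorem~\ref{thm:orb}.

\end{document}
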